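\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{condition}{Condition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbf R}
\newcommand{\HH}{\mathbf H}
\renewcommand{\P}{\mathbf P}
\newcommand{\K}{\mathcal K}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\sgn}{sgn}

\title{On Loewner chains driven by forward--backward martingales and by functions of Brownian motion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study Loewner chains whose driver is the sum of a forward martingale, a backward martingale and a drift. If the two diffusivities $(\kappa,\hat\kappa)$ range over a compact convex set, a H\"older continuous trace is guaranteed exactly when $\sqrt\kappa$, $\sqrt{\hat\kappa}$, $\sqrt8$ are never the sides of a triangle. This contains both existence theorems of Margarint, Shekhar and Yuan. It also covers all functions of $d$-dimensional Brownian motion with Lipschitz constant below $\sqrt8$. For functions of linear Brownian motion we then remove every assumption on diffusivity and drift: $F(B_t)$ generates a curve whenever it is a semimartingale. In particular $\sqrt\kappa|B_t|$ generates a curve for every $\kappa$, which answers a question of A.~Sep\'ulveda.
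\end{abstract}

\section{Introduction}

Through Loewner's equation, a continuous driver $W\colon[0,T]\to\R$ with $W_0=0$ determines growing hulls $K_t$ in the upper half plane $\HH$. The chain is \emph{generated by a curve} $\gamma$, called its trace, if each $\HH\setminus K_t$ is the unbounded component of $\HH\setminus\gamma[0,t]$. This can fail \cite{MR}. For $W=\sqrt\kappa B$, with $B$ a standard Brownian motion, it was proved in \cite{RS} when $\kappa\ne8$. The case $\kappa=8$ was obtained from the uniform spanning tree in \cite{LSW} and later from the Gaussian free field in \cite{AM}.

Friz and Shekhar \cite{FS} began the study of drivers with a non-constant diffusivity $\kappa_t$, which they kept below $2$. Margarint, Shekhar and Yuan \cite[Theorems 1.1 and 1.2]{MSY} proved that the trace exists under the following hypotheses:
\begin{itemize}
\item either $W$ or its time reversal is a semimartingale;
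\item its diffusivity stays in a compact subinterval of $[0,8)$ or of $(8,\infty)$;
\item its drift $A$ has finite energy $\int_0^T\dot A_t^2\,dt$.
\end{itemize}
Their forward method was carried over to L\'evy drivers in \cite{PS}. The energy hypothesis excludes local time. It confines their result on $|B_t|^\alpha$ to $\alpha>3/2$, and they record Sep\'ulveda's question of whether $|B_t|$ generates a curve.

We first show that the two time directions can be used at once. Let $(\mathcal F_t)$ be an increasing and $(\mathcal G_t)$ a decreasing family of $\sigma$-fields, such that $(\mathcal F_t)$ and $(\mathcal G_{T-t})$ satisfy the usual hypotheses. Let $\K\subset[0,\infty)^2$ be compact and convex.

\begin{condition}\label{cond}
$W=M+N+A$, where the three terms are continuous and start at $0$, and:
\begin{enumerate}
\item[(i)] for $s\le t$, the increment $W_t-W_s$ is both $\mathcal F_t$-measurable and $\mathcal G_s$-measurable;
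\item[(ii)] $M_t$ is an $(\mathcal F_t)$-local martingale and $N_T-N_{T-t}$ is a $(\mathcal G_{T-t})$-local martingale, with $d[M]_t=\kappa_t\,dt$, $d[N]_t=\hat\kappa_t\,dt$ and $(\kappa_t,\hat\kappa_t)\in\K$;
\item[(iii)] almost surely $A$ is absolutely continuous and $\int_s^T\dot A_t^2\,dt=O(\log(1/s))$ as $s\to0$.
\end{enumerate}
\end{condition}

No independence between $M$ and $N$ is assumed, and $W$ need not be a semimartingale in either direction.

\begin{theorem}\label{thm1}
The following are equivalent.
\begin{enumerate}
\item[(a)] No point $(k,\hat k)\in\K$ satisfies
\begin{equation}\label{triangle}
\bigl|\sqrt k-\sqrt{\hat k}\bigr|\le\sqrt8\le\sqrt k+\sqrt{\hat k}.
\end{equation}
\item[(b)] For every $W$ satisfying Condition \ref{cond}, the Loewner chain is almost surely generated by a H\"older continuous curve $\gamma$. (The exponent may be random.)
\end{enumerate}
If $\sqrt k+\sqrt{\hat k}<2$ on $\K$, then almost surely $\gamma$ is simple and $\gamma(0,T]\subset\HH$.
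\end{theorem}

Our second theorem restricts neither the diffusivity nor the drift. Recall that, for linear Brownian motion, $F(B)$ is a semimartingale if and only if $F$ is a difference of two convex functions \cite{CJPS}.

\begin{theorem}\label{thm2}
Let $F\colon\R\to\R$ be a difference of convex functions. Then the Loewner chain driven by $W_t=F(B_t)-F(0)$, $t\ge0$, is almost surely generated by a curve $\gamma$. If $|F'|\le2$, then almost surely $\gamma$ is simple and $\gamma(0,\infty)\subset\HH$.
\end{theorem}

Theorem \ref{thm1} has the following consequence in every dimension.

\begin{corollary}\label{cor}
Let $B$ be a Brownian motion in $\R^d$ and let $F\colon\R^d\to\R$ be $\Lambda$-Lipschitz with $\Lambda^2<8$. Then $F(B_t)-F(0)$, $t\le T$, almost surely generates a H\"older continuous curve. The curve is simple if $\Lambda^2<4$.
\end{corollary}

We add a few comments.
\begin{itemize}
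\item The existence statements of \cite[Theorems 1.1 and 1.2]{MSY} are the cases $M=0$ and $N=0$ of Theorem \ref{thm1}. Indeed, the region \eqref{triangle} is bounded by a parabola, and it meets the axes only at $(8,0)$ and $(0,8)$.
\item In Theorem \ref{thm2} the drift may be singular, and the diffusivity $F'(B_t)^2$ may equal $8$ or jump across it infinitely often. The proof uses only Loewner's equation and stochastic calculus, even for SLE$_8$.
\item The closest predecessor of Corollary \ref{cor} is \cite[Corollary 2]{FS}. It treats $F(t,B_t)$ for $F\in C^{1,2}$ with $\sup|\partial_xF|^2<2$, under an exponential moment condition.
\item The sharpness in Theorem \ref{thm1} concerns H\"older continuity. We do not determine when a less regular trace exists. In particular we do not settle the case of general Lipschitz functions with $\Lambda^2\ge8$, or that of backward martingales whose diffusivity crosses $8$.
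\end{itemize}

\subsection{Sketch of ideas behind the proofs}

As in \cite{FS,MSY}, we apply It\^o's formula to $\log|g_t(z)-W_t|$. A trajectory of the Loewner flow is adapted forward in time if its starting point is fixed, and backward in time if its endpoint is fixed. After integration against Lebesgue measure, these two descriptions differ only by a Jacobian. We can therefore estimate the integrals against $M$ and against $N$ along the same trajectory. Comparing the two estimates gives the law of cosines for the triangle \eqref{triangle}. Corollary \ref{cor} then follows from the decomposition of Lyons and Zheng \cite{LZ}.

No H\"older estimate is possible in Theorem \ref{thm2}. Instead we show that the hyperbolic geodesic from the tip to infinity has at most $r^{-1/2}$ dyadic pieces of size at least $r$ near the hull. Following \cite[Section 4]{MSY}, we mark each piece by a grid point and run the forward flow. We then study \emph{pairs} of grid points. The logarithmic ratio between their distance to the driver and their mutual distance behaves like a diffusion with drift $4-\kappa/2$ on the right and $2-\kappa/2$ on the left. Such a diffusion is transient for every constant $\kappa$, including $4$ and $8$. Along one trajectory, local time contributes little and $\kappa$ changes only a few times, so transience persists. A deterministic counting argument finishes the proof.

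\subsection{Organization of the paper}

Section \ref{prelim} fixes notation. Sections \ref{sec1} and \ref{sec2} prove the two theorems, with existence first and simpleness second. Section \ref{seccor} proves the corollary, and Section \ref{apps} gives examples.

\section{Preliminaries}\label{prelim}

The letters $c,C$ denote positive constants that may change from line to line, and $a\lesssim b$ means $a\le Cb$. For $z\in\overline\HH\setminus\{0\}$, the solution of
\[
\partial_tg_t(z)=\frac2{g_t(z)-W_t},\qquad g_0(z)=z,
\]
exists until the swallowing time $T_z$. Put $f_t=g_t^{-1}$ and $\hat f_t(w)=f_t(w+W_t)$. For $t<T_z$ write
\[
Z_t=X_t+iY_t=g_t(z)-W_t,\qquad u_t=\int_0^t\frac{ds}{|Z_s|^2},
\]
\[
S_t=\frac{Y_t}{|Z_t|},\qquad \phi_t=\Re\frac1{Z_t},\qquad \Upsilon_t=\frac{Y_t}{|g_t'(z)|}.
\]
Then $\phi^2dt=(1-S^2)\,du$ and $\Re Z^{-2}dt=(1-2S^2)\,du$. The equation gives
\begin{equation}\label{basic}
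Y_t=Y_0e^{-2u_t},\qquad \Upsilon_t=Y_0\exp\Bigl(-4\int_0^tS^2du\Bigr),\qquad Y_t^2\ge Y_s^2-4(t-s)\quad(s\le t).
\end{equation}
We also use the standard bound \cite[Chapters 3 and 4]{Law}
\begin{equation}\label{move}
|g_t(z)-g_s(z)|\lesssim\sqrt{t-s}+\sup_{[s,t]}|W-W_s|,\qquad s\le t<T_z.
\end{equation}

We need two deterministic facts from \cite{RS}. First, if $\gamma_t=\lim_{y\to0}\hat f_t(iy)$ exists and is continuous in $t$, then $\gamma$ generates the chain \cite[Theorem 4.1]{RS}. Second, suppose that for every rational $s\ge0$ the chain driven by $W_{s+\cdot}-W_s$ has a trace and swallows no nonzero real point. Then $\gamma$ is simple and lies in $\HH$ at positive times \cite[proof of Theorem 6.1]{RS}. Our classes of drivers are stable under these shifts, and $T_x$ is monotone on each half-line. So for simpleness it suffices to show that almost every real $x$ is almost surely not swallowed.

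Finally, let $H$ be a continuous local martingale started at $0$, possibly on a stochastic interval. For $\lambda,x>0$,
\begin{equation}\label{expmart}
\P\bigl[\sup_t(H_t-\lambda[H]_t)\ge x\bigr]\le e^{-2\lambda x}.
\end{equation}
Hence $\P[\exists t\colon|H_t|\ge x,\ [H]_t\le v]\le2e^{-x^2/2v}$. Summing over multiples $v$ of $\eps L$ gives, for $a,\eps,L>0$,
\begin{equation}\label{slice}
\P\bigl[\exists t\colon[H]_t\le CL,\ H_t^2\ge2aL([H]_t+\eps L)\bigr]\le2(C/\eps+1)e^{-aL}.
\end{equation}

\section{Proof of Theorem \ref{thm1}}\label{sec1}

We first check that (b) implies (a). Suppose $(k,\hat k)\in\K$ satisfies \eqref{triangle}. Choose $v,\hat v\in\R^2$ with $|v|^2=k$, $|\hat v|^2=\hat k$ and $|v+\hat v|^2=8$. For a planar Brownian motion $B$, take $M=v\cdot B$, $N=\hat v\cdot B$ and $A=0$. Let $\mathcal F_t$ and $\mathcal G_t$ be generated by the increments of $B$ before and after $t$. Condition \ref{cond} holds and the chain is SLE$_8$. Its trace is almost surely not H\"older continuous of any order \cite{JVL,KMS}.

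From now on $W$ satisfies Condition \ref{cond}. L\'evy's theorem and a time change show that $M$ and $N$ have modulus of continuity $O(\sqrt{h\log(1/h)})$. So does $\int_0^\cdot|dA|$, by (iii) and the Cauchy--Schwarz inequality, applied on dyadic intervals near $0$.

\subsection{Proof of existence of $\gamma$}

Let $I_t(z)=\int_0^t\phi_s\,dM_s$. Given $t$ and $w$, let $Z^{t,w}_s$, $s\le t$, solve $dZ=2Z^{-1}ds-dW$ with terminal value $Z^{t,w}_t=w$. By (i) it is adapted to $(\mathcal G_s)$. We can thus define the backward It\^o integral $\hat I(t,w)$ of $\Re(1/Z^{t,w})$ against $N$ over $[0,t]$. For real $w$, it is defined on the event that the solution exists on all of $[0,t]$. We take jointly measurable versions of both integrals \cite{SY}.

\begin{lemma}\label{ito}
Fix $t$. For $\P\otimes\mathrm{Leb}$-almost every $(\omega,z)\in\Omega\times\HH$ with $t<T_z$,
\[
\log\frac{|Z_t|}{|z|}=\int_0^t\Bigl(2-\frac{\kappa_s-\hat\kappa_s}2\Bigr)\Re Z_s^{-2}\,ds-I_t(z)-\hat I(t,Z_t)-\int_0^t\phi_s\,dA_s.
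\]
The same holds with $\R$ in place of $\HH$.
\end{lemma}

\begin{proof}
Take partitions of $[0,t]$ with mesh tending to $0$, and write $\delta$ for the increment over a partition interval $[s,s']$. We have
\[
\delta\log Z=\tfrac12(Z_s^{-1}+Z_{s'}^{-1})(\delta g-\delta W)+O(|\delta Z|^3),
\]
and the sum of the errors tends to $0$. After taking real parts, the terms with $\delta g$ and $\delta A$ converge to the corresponding Stieltjes integrals. The remaining terms are
\[
-\phi_s\,\delta M-\phi_{s'}\,\delta N-\tfrac12\,\delta\phi\,(\delta M-\delta N).
\]
Here $\delta\phi=\Re Z_s^{-2}(\delta M+\delta N)+O(s'-s+|\delta A|+|\delta W|^2)$. Along a subsequence, the sum of the last terms therefore converges almost surely to $-\frac12\int_0^t\Re Z^{-2}\,d([M]-[N])$.

For each $z$, the sums $\sum\phi_s\,\delta M$ converge in probability to $I_t(z)$. For each $w$, the sums $\sum\Re(1/Z^{t,w}_{s'})\,\delta N$ converge in probability to $\hat I(t,w)$. Along a further subsequence, they converge for almost every $(\omega,z)$ and almost every $(\omega,w)$, respectively. For fixed $\omega$, the map $z\mapsto w=Z_t(z)$ is a diffeomorphism onto its image, so the two notions of null set agree.
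\end{proof}

Assume (a). It suffices to work, for each fixed $R$, on the event
\[
\Omega_R=\Bigl\{\sup|W|\le R,\ \int_s^T\dot A^2dt\le R\log(2+1/s)\text{ for all }s\Bigr\}.
\]
Let $\eps>0$ be small. Put $y=2^{-n}$, $L=\log(1/y)$ and $Q=[-y,y]\times[y,2y]$, and set
\[
E_n=\bigl\{(\omega,t,w)\in\Omega_R\times[0,T]\times Q\colon|\hat f_t'(w)|\ge y^{-1+\eps}\bigr\}.
\]

\begin{proposition}\label{measure}
If $\eps$ is small enough, then $E_n$ has $\P\otimes dt\otimes dw$-measure at most $C_\eps y^{4+2\eps}$ for all large $n$.
\end{proposition}

\begin{proof}
The constants in $O(\cdot)$ below do not depend on $\eps$, and $n$ is large in terms of $\eps$. Take a point of $E_n$ and let $z=\hat f_t(w)$. Then $y^\eps\le\Upsilon_t\le\Im z\le|z|\le C$. By \eqref{basic},
\[
u_t=\tfrac12L+O(\eps L),\qquad\int_0^tS^2du=O(\eps L),\qquad\log|Z_t/z|=-L+O(\eps L).
\]
Before time $s_0=y^{2\eps}/8$ we have $|\phi|\le1/Y\le2y^{-\eps}$, so this period contributes $O(\sqrt L)$ to $\int\phi\,dA$. By Cauchy--Schwarz, the rest contributes at most $(u_tR\log(2+1/s_0))^{1/2}=O(\sqrt\eps L)$.

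Let $(k,\hat k)=u_t^{-1}\int_0^t(\kappa,\hat\kappa)\,du$. This point lies in $\K$ by convexity. Lemma \ref{ito} gives, almost everywhere on $E_n$,
\begin{equation}\label{sum}
I_t(z)+\hat I(t,w)=\tfrac14(8-k+\hat k)L+O(\sqrt\eps L).
\end{equation}
The brackets of the two integrals are at most $ku_t$ and $\hat ku_t$. In particular both are at most $CL$.

Remove from $E_n$ the points for which $I(z)$ satisfies the event in \eqref{slice} with $a=4\eps$. For fixed $z$ this event has probability at most $C_\eps y^{4\eps}$. Each trajectory spends time $O(y^2)$ in $Q$, since $Y$ decreases there at speed at least $c/y$. Also, on $E_n$ we have $dw=|g_t'(z)|^2dz\le y^{2-2\eps}dz$. So the removed set has measure at most $C_\eps y^{4+2\eps}$.

Next remove the points for which $\hat I(t,w)$ satisfies the event in \eqref{slice} with $a=2+2\eps$. For fixed $(t,w)$ this has probability at most $C_\eps y^{2+2\eps}$. Since $Q$ has area $2y^2$, we again remove measure at most $C_\eps y^{4+2\eps}$.

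At every remaining point, $|I_t(z)|=O(\sqrt\eps L)$ and $|\hat I(t,w)|\le L\sqrt{2\hat k}+O(\sqrt\eps L)$. Then \eqref{sum} gives
\[
|8-k+\hat k|\le2\sqrt8\sqrt{\hat k}+O(\sqrt\eps).
\]
Without the error term, this inequality is equivalent to \eqref{triangle}. By (a) and compactness, it has no solution in $\K$ when $\eps$ is small. So the remaining points form a null set.
\end{proof}

By Markov's inequality and Borel--Cantelli, the $\omega$-section of $E_n$ almost surely has measure less than $y^{4+\eps}$ for large $n$. On the other hand, $|\hat f_s'(w)|$ is comparable to $|\hat f_t'(iy)|$ whenever $w\in Q$, $|s-t|\le y^2$ and $|W_s-W_t|\le y$. This follows from Koebe's distortion theorem and \cite[Lemma 3.5]{JVL}. For large $n$ it applies to all $s$ with $|s-t|\le y^{2+\eps}$. Thus a single $t$ with $|\hat f_t'(iy)|\ge Cy^{-1+\eps}$ would give a section of measure at least $2y^{4+\eps}$.

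Using distortion once more for non-dyadic $y$, we obtain almost surely on $\Omega_R$
\[
\sup_{t\le T}|\hat f_t'(iy)|\lesssim y^{-1+\eps}\qquad\text{for all small }y.
\]
So $\hat f_t(iy)$ converges uniformly, the trace exists, and $|\gamma_t-\hat f_t(iy)|\lesssim y^\eps$.

At height $y\le1$ the Schwarz lemma gives $|f_t'|\lesssim1/y$, and Loewner's equation gives $|\partial_tf_t|\le2|f_t'|/y$. Hence
\[
|\gamma_t-\gamma_s|\lesssim y^\eps+|W_t-W_s|/y+|t-s|/y^2.
\]
The choice $y=|t-s|^{1/4}$ proves (b).

\subsection{Proof of simpleness of $\gamma$}

Assume $\sqrt k+\sqrt{\hat k}\le2-\eta$ on $\K$, with $\eta>0$. By symmetry we consider only $x>0$. Put $m_t=2u_t-\log X_t$. Since $g_t'(x)=e^{-2u_t}$, the substitution $w=X_t(x)$ gives
\[
dx\,du=e^{m_t}\,w^{-1}\,dw\,dt.
\]
Consider triples $(\omega,x,t)$ with $X_t\le1$ and $n\le m_t<n+1$, where $n\ge1$. They satisfy $u_t\le n$ and $e^{-n-1}\le w\le1$. Call such a triple exceptional if $\hat I(t,w)$ satisfies the event in \eqref{slice} with $L=n$ and $a=1+\eps$. The exceptional triples have total $\P\otimes dx\,du$-measure at most
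\[
\sum_nC_\eps(n+1)e^{n+1}e^{-(1+\eps)n}<\infty.
\]
So for almost every $(\omega,x)$ the exceptional times have finite $du$-measure.

Suppose that $T_x\le T$. Since $g_t(x)$ increases in $t$, we have $X_t\le W_{T_x}-W_t\lesssim\sqrt{h\log(1/h)}$ for small $h=T_x-t$. Thus $u_t\to\infty$ as $t\uparrow T_x$. There are therefore non-exceptional times tending to $T_x$ at which Lemma \ref{ito} holds.

Along these times $m_t\ge2u_t$. Moreover $I_t=o(u_t)$ by the law of large numbers for martingales, and $\int_0^t\phi\,dA=O(\sqrt{u_t})$. Define $(k,\hat k)\in\K$ as before and let $\theta=2u_t/m_t\le1$. We get
\[
1-\tfrac14\theta(k-\hat k)+o(1)=\hat I(t,X_t)/m_t\le\sqrt{\theta\hat k}+C\sqrt\eps.
\]
This says $(2-\sqrt{\theta\hat k})^2\le\theta k+4C\sqrt\eps+o(1)$. But the left side is at least $(\sqrt{\theta k}+\eta)^2$, a contradiction for small $\eps$. So almost every $x$ is not swallowed, and Theorem \ref{thm1} is proved.\qed

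\section{Proof of Theorem \ref{thm2}}\label{sec2}

Fix $T$ and assume $F(0)=0$. Since $B$ is bounded on $[0,T]$, we may assume that the signed measure $F''$ is supported in a compact interval. All levels $a$ below lie in this interval. Let $F'$ be the left derivative and choose $\Lambda\ge1$ with $|F'|\le\Lambda$. Put $\kappa_t=F'(B_t)^2$. With $L^a$ the local time of $B$ at $a$, the It\^o--Tanaka formula reads
\[
dW=F'(B)\,dB+dA,\qquad A_t=\tfrac12\int L^a_t\,F''(da).
\]

\subsection{Proof of existence of $\gamma$}

Let $0<r\le1/2$. We consider points $z$ with $\Im z>r$ and $|z|\le1/r$, and follow each on $[0,\tau)$, where
\[
\tau=\tau(z)=T\wedge T_z\wedge\inf\{t\colon\Upsilon_t\le r\}.
\]
For deterministic $\lambda\ge1$, write $\xi\prec\lambda$ if $\|\xi\|_{L^p}\le C\lambda r^{-\eps}$ for all $p<\infty$ and $\eps>0$, with $C$ depending only on $p,\eps,F,T$. The relation $\prec1$ is preserved by finite sums, products, and integration against a fixed finite measure. If $\xi_j\prec\lambda$ uniformly in $j$, and $n\prec\mu$ is a random integer, then
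\begin{equation}\label{randomsum}
\sum_{j\le n}|\xi_j|\le n^2\sum_{j\ge1}j^{-2}|\xi_j|\prec\lambda\mu^2.
\end{equation}
By \eqref{basic} and \eqref{move},
\begin{equation}\label{apriori}
\int_0^\tau S^2du\prec1,\qquad\sup_{t<\tau}\log^+|Z_t|\prec1.
\end{equation}

\begin{lemma}\label{count}
Let $\rho_1\le\rho_2\le\cdots$ and $\theta$ be stopping times. Let $G$ be a continuous nondecreasing adapted process on $[0,\theta)$ with $G_0=0$ and $G_{\theta-}\prec\lambda$. Suppose that, on $\{\rho_j<\theta\}$, the event
\[
\mathcal E_j=\{\rho_{j+1}\ge\theta\}\cup\{G_{\rho_{j+1}}-G_{\rho_j}\ge c\}
\]
has conditional probability at least $c$ at time $\rho_j$. Then $\#\{j\colon\rho_j<\theta\}\prec\lambda$.
\end{lemma}

\begin{proof}
By Azuma's inequality, $\xi=\sup_{n\ge0}(cn/2-\sum_{j\le n}\one_{\mathcal E_j})$ has an exponential tail. If $\rho_{n+1}<\theta$, then $G_{\theta-}\ge c(cn/2-\xi)$.
\end{proof}

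Set $\sigma_0=0$. Let $\rho_j$ be the first zero of $X$ at or after $\sigma_{j-1}$, and let $\sigma_j=\rho_j+Y_{\rho_j}^2/8$. We call $[\rho_j,\sigma_j)$ a \emph{short} interval and $[\sigma_{j-1},\rho_j)$ a \emph{one-sided} interval.

On a short interval, $Y\ge Y_{\rho_j}/\sqrt2$ and $u$ grows by at most $1/4$. With conditional probability at least $c$, we have $|W-W_{\rho_j}|\le Y_{\rho_j}$ throughout it. In that case $\int S^2du$ grows by at least $c$. By Lemma \ref{count} and \eqref{apriori}, the number of intervals of either kind that begin before $\tau$ is $\prec1$. Brownian scaling and \eqref{randomsum} then give
\begin{equation}\label{shortosc}
\max_{j\colon\rho_j<\tau}\ \sup_{[\rho_j,\sigma_j]}|B-B_{\rho_j}|/Y_{\rho_j}\prec1.
\end{equation}

The next lemma replaces the finite energy hypothesis. Put
\[
R_t=R^a_t=|B_t-a|+|g_t(z)-F(a)|.
\]
Then $Y\le R$ and $|Z|\le\Lambda R$. Moreover $R=|Z|$ whenever $B=a$.

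\begin{lemma}\label{level}
Uniformly in $a$,
\[
\sup_{t<\tau}|\log R_t|\prec1,\qquad\int_0^\tau\frac{dt}{|Z|R}\prec1,\qquad\int_0^\tau\frac{dL^a}{|Z|}\prec1.
\]
\end{lemma}

\begin{proof}
The upper bound on $R$ follows from \eqref{move}, and $R_0\ge r/\Lambda$. By \eqref{randomsum}, it remains for the first claim to bound the drop of $\log R$ within each interval. On a short interval $R\ge Y_{\rho_j}/\sqrt2$, so the drop is $\prec1$ by \eqref{move} and \eqref{shortosc}.

On a one-sided interval let $\eta=\sgn(X)(\Re g_t(z)-F(a))-Y$. Then
\begin{equation}\label{eta}
d\eta=\frac{2(|X|+Y)}{|Z|^2}\,dt\ge\frac{2\,dt}{|Z|},\qquad|\eta|\le2R.
\end{equation}
Let $\sigma$ be a stopping time in this interval, and let $m=R_\sigma$. Fix a small $\delta>0$ depending on $\Lambda$. With conditional probability at least $c$, both of the following hold:
\[
|B-B_\sigma|\le4\delta m\text{ on }[\sigma,\sigma+10\Lambda m^2],\qquad|B-a|\ge\delta m\text{ on }[\sigma+\delta^2m^2,\sigma+10\Lambda m^2].
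\]
We claim that then $R\ge\delta m$ until the one-sided interval ends. Up to time $\sigma+\delta^2m^2$ we have $R\ge m/2$, by \eqref{move}. From then until $\sigma+10\Lambda m^2$, the second condition gives the claim.

As long as $\eta\le m$ in this period, we have $\eta\ge-2m$, $Y\le m$ and $|B-a|\le2m$. Hence $R\le6m$ and $d\eta\ge dt/(3\Lambda m)$. So $\eta$ reaches $m$ by time $\sigma+10\Lambda m^2$, unless the interval has ended. Afterwards $R\ge\eta/2\ge m/2$, which proves the claim.

Apply this at the successive times at which $R$ has dropped by a further factor $\delta/2$. It follows that the drop of $\log R$ on a one-sided interval has an exponential tail. This proves the first estimate.

A short interval contributes at most $1/4$ to the second quantity. By \eqref{eta}, a one-sided interval contributes at most
\[
\int\frac{d\eta}{\max(|\eta|,\inf R)}\le2+2\log\frac{2\sup R}{\inf R}\prec1.
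\]
Finally, Tanaka's formula gives
\[
d\log R=\frac{dL^a+\sgn(B-a)\,dB+d|g_t(z)-F(a)|}R-\frac{dt}{2R^2}.
\]
Here $|dg_t|=2\,dt/|Z|$ and $R^{-2}\le\Lambda/(|Z|R)$. The third estimate follows from the first two and the Burkholder--Davis--Gundy inequality.
\end{proof}

Integrating against $|F''|$ gives $\int_0^\tau|dA|/|Z|\prec1$. Let $J=\log(|Z|/Y)\ge0$ and $H=-\int\phi F'(B)\,dB$. It\^o's formula and \eqref{apriori} yield
\begin{equation}\label{logZ}
d\log|Z|=dH+\Bigl(2-\frac\kappa2\Bigr)du+dE,\qquad dJ=dH+\Bigl(4-\frac\kappa2\Bigr)du+dE,
\end{equation}
where $\int_0^\tau|dE|\prec1$. Since $d[H]\le\Lambda^2du$, \eqref{expmart} shows that, uniformly over stopping times $\theta$,
\begin{equation}\label{zeta}
\zeta_\theta:=\sup_{\theta\le t<\tau}\bigl(|H_t-H_\theta|-\tfrac14(u_t-u_\theta)\bigr)\prec1.
\end{equation}
We set $\zeta_\theta=0$ if $\theta\ge\tau$.

\medskip

Now take a second point $\tilde z$, possibly equal to $z$, and mark its quantities with a tilde. Let $q=u+\tilde u$ and $\bar\tau=\tau\wedge\tilde\tau$. We split time into pieces on which $\kappa$ is nearly constant.

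Let $w\ge20$. Since $(F')^2$ has bounded variation, there is a set $\mathcal A_w$ of $O(w)$ levels such that $(F')^2$ oscillates by at most $1/w$ on each component of $\R\setminus\mathcal A_w$. Set $\beta_0=0$. Let $\alpha_j$ be the first time at or after $\beta_{j-1}$ at which $B\in\mathcal A_w$. Let $\beta_j$ be the time at which $q=q_{\alpha_j}+1$. Times that do not exist are infinite. We call the intervals $[\beta_{j-1},\alpha_j)$ \emph{stretches}. Their number satisfies
\begin{equation}\label{stretches}
\#\{j\colon\alpha_j<\bar\tau\}\prec w.
\end{equation}
To see this, apply Lemma \ref{count} with
\[
G=\sum_{a\in\mathcal A_w}\int_0^\cdot\Bigl(\frac1{|Z|R^a}+\frac1{|\tilde Z|\tilde R^a}\Bigr)dt,
\]
which is $\prec w$ by Lemma \ref{level}. At time $\alpha_j$, suppose that $B=a$ and, say, $m=|Z|\le|\tilde Z|$. With probability at least $c$, $B$ moves by at most $\delta m$ during the next $\delta^2m^2$ units of time. For small $\delta$ we then have $|Z|,R^a\in[m/2,2m]$ and $|\tilde Z|\ge m/2$ throughout this period. So $q$ grows by less than $1$, while $G$ grows by at least $\delta^2/4$.

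\begin{lemma}\label{phases}
There is a random time $t^*=t^*(z)\le\tau$ such that $\kappa\ge5$ on $[t^*,\tau)$ and
\[
\int_0^{t^*}\one_{\{\kappa\ge6\}}\,du\prec1,\qquad\max_{j\colon\rho_j<t^*}u_{\rho_j}\prec1.
\]
Either $t^*=\tau$, or $t^*$ is the start of a stretch for $\tilde z=z$ and $w=20$.
\end{lemma}

\begin{proof}
Use the stretches for $\tilde z=z$ and $w=20$. Call a stretch fast if $\kappa\ge11/2$ at its start. Then $\kappa\ge5$ on fast stretches and $\kappa<6$ on the others. If a fast stretch $[\beta,\alpha)$ ends before $\tau$, then \eqref{logZ} gives
\[
\tfrac14(u_\alpha-u_\beta)\le\log|Z_\beta|-\log|Z_\alpha|+\zeta_\beta+\int_0^\tau|dE|.
\]
Since $|Z_\alpha|=R^a_\alpha$ for some $a\in\mathcal A_{20}$, Lemma \ref{level} and \eqref{apriori} show that $u_\alpha-u_\beta\prec1$.

If some fast stretch satisfies $\beta<\tau\le\alpha$, let $t^*=\beta$. Otherwise let $t^*=\tau$. The first estimate follows from \eqref{stretches} and \eqref{randomsum}. With \eqref{logZ} and \eqref{zeta}, it gives $J_t\ge\frac34u_t-\xi$ for all $t<t^*$, where $\xi\prec1$. The second estimate follows because $J_{\rho_j}=0$.
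\end{proof}

We describe the relative position of the two points by
\[
\Delta=\bigl|Z-\overline{\tilde Z}\bigr|,\qquad D=\log\frac{|Z||\tilde Z|}{\Delta^2},\qquad\chi=\frac{2(X\tilde X+Y\tilde Y)}{|Z|^2+|\tilde Z|^2}\in[-1,1].
\]
We have $\Delta\ge Y+\tilde Y$ and $|Z-\tilde Z|\le\Delta\le|Z|+|\tilde Z|$. Together with Loewner's equation, this gives
\begin{equation}\label{chi}
d\log\Delta=-\chi\,dq,\qquad1-\chi\le\tfrac12e^{-D},\qquad|\chi|\le4e^D.
\end{equation}

\begin{lemma}\label{opposite}
$\int_0^{\bar\tau}\chi^-\one_{\{\kappa<5\}}\,dq\prec1$.
\end{lemma}

\begin{proof}
By Lemma \ref{phases}, it suffices to integrate $\chi^-dq$ up to $t^*(z)\wedge t^*(\tilde z)$. Note that $\chi^-dq\le2(\phi\tilde\phi)^-dt$. Intersect the short and one-sided intervals of $z$ with those of $\tilde z$. The number of pieces is $\prec1$.

A piece that is short for both points contributes at most $1/2$. Suppose a piece lies in $[\rho_j,\sigma_j)$ and is one-sided for $\tilde z$. Then $|\phi|\le\sqrt2/Y_{\rho_j}$, and $2\int|\tilde\phi|\,dt$ is the absolute increment of $\Re g_t(\tilde z)$. By \eqref{move} and \eqref{shortosc}, the contribution is $\prec1$. The same holds with the points exchanged.

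A piece that is one-sided for both points contributes only if $X\tilde X<0$. In that case $\chi^+dq\le S^2du+\tilde S^2d\tilde u$. By \eqref{chi} and \eqref{apriori}, it is enough to bound $\Delta$ from below at the start of the piece. This start is $0$ or the end of a short interval for one of the points, say $z$. There $\Delta\ge Y\ge re^{-2u}$, and $u\prec1$ by Lemma \ref{phases}.
\end{proof}

The following transience estimate is the core of the proof.

\begin{proposition}\label{window}
Uniformly in $w\ge20$,
\[
\int_0^{\bar\tau}\one_{\{|D|\le w\}}\,dq\prec w^7.
\]
Consequently $\int_0^{\bar\tau}e^{-|D|/2}\,dq\prec1$.
\end{proposition}

\begin{proof}
By \eqref{logZ} and \eqref{chi},
\[
dD=d(H+\tilde H)+(2-\kappa/2+2\chi)\,dq+d(E+\tilde E).
\]
We have $d[H+\tilde H]=\kappa(\phi+\tilde\phi)^2dt$ and $(1+\chi)\,dq=|Z^{-1}+\tilde Z^{-1}|^2dt$. So $d[H+\tilde H]$ differs from $\kappa(1+\chi)\,dq$ by $O(S^2du+\tilde S^2d\tilde u)$. Put
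\[
\mathcal L\psi=\frac\kappa2(1+\chi)\psi''(D)+\Bigl(2-\frac\kappa2+2\chi\Bigr)\psi'(D).
\]
On a given stretch, $\kappa\in[k,k+1/w]$ for some $k$ known at its start. We construct a $C^1$, piecewise $C^2$ function $\psi$ with $|\psi|\lesssim w^4$ and $|\psi'|+|\psi''|\lesssim w^3$, such that on the stretch
\begin{equation}\label{lyap}
\mathcal L\psi\ge\frac cw\bigl(|\psi'(D)|+\one_{\{|D|\le w\}}\bigr)-C\chi^-\one_{\{\kappa<5\}}.
\end{equation}
At a jump of $\psi''$ we use either one-sided value.

\emph{Case 1: $k\ge8-2/w$.} Take $\psi'(D)=-e^{-|D+3|/w}$. For $D>-3$, the ratio $\mathcal L\psi/|\psi'|$ is affine in $\chi$. It equals $\kappa/2$ at $\chi=-1$, and it equals $\kappa/w+\kappa/2-4\ge1/w$ at $\chi=1$. For $D<-3$ we have $|\chi|\le1/4$, and the ratio is at least $\frac\kappa2(1-\frac5{4w})-\frac52\ge1$.

\emph{Case 2: $k\le4+1/w$.} Take $\psi'(D)=e^{-|D-1|/w}$. Here $\kappa\le4+2/w<5$. Replacing $\chi$ by $\chi^+$ changes $\mathcal L\psi$ by $O(\chi^-)$, so we may assume $\chi\ge0$. For $D<1$ we have $\mathcal L\psi/\psi'\ge\frac\kappa{2w}+2-\frac\kappa2\ge1/w$. For $D>1$ we have $\chi\ge3/4$, and the ratio is at least $\frac72-\frac\kappa2-\frac\kappa w\ge1$.

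\emph{Case 3: all other $k$.} Now $4+1/w\le\kappa\le8-1/w$. Let $h=\log(32w)$. Take $\psi$ even, with
\[
\psi(D)=\cosh3D\quad(|D|\le h),\qquad\psi'(D)=3\sinh(3h)\,e^{-(D-h)/(64w)}\quad(D\ge h).
\]
For $|D|>h$, \eqref{chi} shows that $2-\kappa/2+2\chi$ has the sign of $D$ and modulus at least $1/(4w)$. Hence $\mathcal L\psi\ge|\psi'|/(8w)$. For $|D|<h$ and $\chi\ge0$,
\[
\mathcal L\psi\ge18\cosh3D-6|\sinh3D|\ge12\cosh3D.
\]
For $|D|<h$ and $\chi<0$, \eqref{chi} gives $D<-\log2$. Then
\[
\mathcal L\psi=(1+\chi)\Bigl(\frac\kappa2\psi''+2\psi'\Bigr)+\frac\kappa2|\psi'|\ge2|\psi'|\ge2.
\]
This proves \eqref{lyap} in all cases.

Let $\beta$ be the start of the stretch and let $G_t=\int_\beta^t\psi'(D)\,d(H+\tilde H)$. Then $d[G]\lesssim w^3|\psi'(D)|\,dq$. It\^o's formula, \eqref{lyap} and Lemma \ref{opposite} give, for $t<\bar\tau$ in the stretch,
\[
\frac cw\int_\beta^t\one_{\{|D|\le w\}}\,dq\le Cw^4+w^3\xi-G_t-cw^{-4}[G]_t,\qquad\xi\prec1.
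\]
By \eqref{expmart}, each stretch contributes $\prec w^5$ to the integral. Each interval $[\alpha_j,\beta_j)$ contributes at most $1$. The first claim follows from \eqref{stretches} and \eqref{randomsum}. The second follows by summing over integers $w$.
\end{proof}

We now regard $z$ as a reference point and $\tilde z$ as a particle at position
\[
b=\log(\Delta/Y).\qquad\text{Put}\qquad V=J-b=\log(|Z|/\Delta).
\]
The next lemma says that, in the clock $u$, a particle moves at speed $2$ while it is above $J$ and essentially rests otherwise. Let $\ell=r^{-1/300}$, and let $\mathcal Z_r$ be the set of points of $r\mathbf Z^2$ with $\Im z>r$ and $|z|\le1/r$.

\begin{lemma}\label{good}
There is a constant $C_1\ge2$ such that, almost surely, the following hold on $[0,\bar\tau)$ for all small dyadic $r$ and all $z,\tilde z\in\mathcal Z_r$.
\begin{enumerate}
\item[(a)] $|b_0|,|V_0|\le\ell$, and $b-2\int_0^\cdot\one_{\{V<0\}}\,du$ has total variation at most $\ell$.
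\item[(b)] For $w=C_1\ell$ and for $w=\ell^9$, the set $\{u_s\colon|V_s|\le w\}$ is covered by $O(\ell w^7)$ unit intervals.
\item[(c)] If $s\le s'\le t^*(z)$ and $V_s\ge C_1\ell$, then $V_{s'}>0$. If $t^*(z)\le s\le s'$ and $V_s\le-C_1\ell$, then $V_{s'}<0$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $\xi\prec\lambda$, then $\P[|\xi|>\lambda\ell]$ decays faster than any power of $r$. We use only polynomially many such bounds, so by Borel--Cantelli we may assume $|\xi|\le\lambda\ell$ in all of them.

(a) The initial values are $O(\log(1/r))$. We have $db=2\,du-\chi\,dq$, and we claim that
\[
|db-2\cdot\one_{\{V<0\}}\,du|\lesssim e^{-|D|/2}\,dq.
\]
This is clear when $D$ is bounded. If $D$ is large and positive, then $|\tilde Z|/|Z|=1+O(e^{-D/2})$ and $V>0$. In this case $db=du-d\tilde u+(1-\chi)\,dq=O(e^{-D/2})\,dq$. If $D$ is negative, use $|\chi|\le4e^D$. When moreover $V\ge0$, the identity $|\tilde Z|/|Z|=e^{D-2V}$ gives $du\le e^{2D}dq$. So the claim holds, and Proposition \ref{window} proves (a).

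(b) Suppose $|V|\le w$. Then $e^D\le e^V(1+e^V)$, so $D\le4w$. If $D<-4w$, the same identity gives $du\le e^Ddq$. By Proposition \ref{window},
\begin{equation}\label{Vwindow}
\int_0^{\bar\tau}\one_{\{|V|\le w\}}\,du\prec w^7\qquad(w\ge20).
\end{equation}
Let $\theta_1$ be the first time at which $|V|\le w$. Let $\theta_{k+1}$ be the first such time at which $u\ge u_{\theta_k}+1$. We may assume $\zeta_{\theta_k}\le\ell$ for all $k\le1/r$. By \eqref{logZ} and (a), $|V|\le w+C\ell$ during the unit of $u$-time after each of these times. If $\theta_{k+1}<\bar\tau$ with $k\le1/r$, then \eqref{Vwindow} gives $k\le\ell(w+C\ell)^7$. This bound is $o(1/r)$, so the sequence stops after $O(\ell w^7)$ steps.

(c) Let $\theta$ be the first time at which $V\ge C_1\ell$. By \eqref{logZ}, \eqref{zeta} and Lemma \ref{phases}, we have $J\ge J_\theta-C\ell$ between $\theta$ and $t^*$. While $V\ge0$, the position $b$ changes by at most $\ell$. So $V$ cannot reach $0$ by time $t^*$ if $C_1$ is large.

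For the second assertion assume $t^*<\bar\tau$. Then $t^*$ is one of the stopping times $\beta_j$, $j\le20\ell$, used in Lemma \ref{phases}. For each such $j$, let $\theta$ be the first time at or after $\beta_j$ at which $V\le-C_1\ell$. We may assume $\zeta_\theta\le\ell$ for all of these. After $t^*$ we have $\kappa\ge5$. So while $V<0$, we have $dV\le dH-\frac12\,du$, up to an error of total variation $2\ell$. Hence $V\le V_\theta+3\ell<0$ from $\theta$ on, if $C_1>3$.
\end{proof}

The rest of the argument is deterministic. We work on the event of Lemma \ref{good}, with $r$ small and dyadic.

\begin{proposition}\label{cover}
Let $z\in\mathcal Z_r$ and $t<\tau(z)$. As $\tilde z$ ranges over the points of $\mathcal Z_r$ with $t<\tau(\tilde z)$, the positions $b_t$ are covered by $O(\ell^{144})$ unit intervals.
\end{proposition}

\begin{proof}
Index the particles by $i$. They share the clock $u$ and the path $J$, and $V^i=J-b^i$. Let $t_0=t\wedge t^*(z)$.

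First consider $[0,t_0]$. Let $s_i$ be the last time in this interval at which $V^i\le0$, or $0$ if there is none. By (c), $V^i<C_1\ell$ before $s_i$. By (b), the $u$-time before $s_i$ with $V^i\ge0$ is therefore $O(\ell^8)$. Then (a) gives
\[
b^i_s=2u_{s\wedge s_i}+O(\ell^8),\qquad s\le t_0.
\]
Choose $j$ with $s_j$ maximal. If $0<s_i<t_0$, then $V^i_{s_i}=0$, and so
\[
|V^j_{s_i}|=|b^i_{s_i}-b^j_{s_i}|\le\ell^9.
\]
Apply (b) to the single particle $j$. It shows that all the numbers $u_{s_i}$ are covered by $O(\ell^{64})$ unit intervals. Hence the positions $b^i_{t_0}$ are covered by $O(\ell^{72})$ unit intervals.

If $t_0<t$, fix one of these intervals $[x,x+1]$ and consider only the particles in it at time $t_0$. Now let $s_i$ be the last time in $[t_0,t]$ at which $V^i\ge0$, or $t_0$ if there is none. By (c), $V^i>-C_1\ell$ on $[t_0,s_i)$. By (a) and (b),
\[
b^i_s=x+2(u_s-u_{s_i})^++O(\ell^8),\qquad t_0\le s\le t.
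\]
Again choose $j$ with $s_j$ maximal. Then $|V^j_{s_i}|\le\ell^9$ whenever $t_0<s_i<t$. As before, the final positions of these particles are covered by $O(\ell^{72})$ unit intervals. Summing over the intervals $[x,x+1]$ finishes the proof.
\end{proof}

\begin{proof}[Proof of existence]
For $n\ge0$ and $t<T$, let $d_n(t)=2^{-n}|\hat f_t'(i2^{-n})|$. Suppose $d_n(t)\ge16r$, and write $y=2^{-n}$. By Koebe's one-quarter theorem, the image under $\hat f_t$ of the disc with centre $iy$ and radius $y/2$ contains a point $z_n\in r\mathbf Z^2$. The distortion theorem gives $\Upsilon_t(z_n)\ge\frac2{27}d_n(t)>r$. For small $r$, \eqref{move} also gives $|z_n|\le1/r$. Thus
\[
z_n\in\mathcal Z_r,\qquad t<\tau(z_n),\qquad|Z_t(z_n)-iy|\le y/2.
\]
Take any finite set of such $n$, with largest element $n^*$, and use $z_{n^*}$ as the reference point. The particle $z_n$ then has position $b_t=(n^*-n)\log2+O(1)$. Proposition \ref{cover} gives, for all small dyadic $r$,
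\begin{equation}\label{few}
\sup_{t<T}\#\{n\colon d_n(t)\ge16r\}\le r^{-1/2}.
\end{equation}

Next fix $r$ and apply Lemma \ref{good}(b) with $\tilde z=z$. It shows that $u_t(z)$ is bounded over the times $t<\tau(z)$ at which $|Z_t|\le3Y_t$. So $Y_t(z)$ is bounded below at those times. Since $\mathcal Z_r$ is finite, there is $n(r)$ such that $d_n(t)<16r$ for all $n\ge n(r)$ and all $t<T$. Grouping the terms by dyadic size and using \eqref{few}, we get
\[
\sup_{t<T}\sum_{n\ge n(r)}d_n(t)\lesssim\sum_{k\ge0}(2^{-k}r)^{1/2}\lesssim r^{1/2}.
\]
By the distortion theorem, $\int_0^y|\hat f_t'(iv)|\,dv\to0$ uniformly in $t<T$ as $y\to0$. So $\hat f_t(iy)$ converges uniformly and the trace exists on $[0,T)$. Since $T$ was arbitrary, it exists for all time.
\end{proof}

\subsection{Proof of simpleness of $\gamma$}

Assume $|F'|\le2$, and fix a real $x\ne0$. The proof of Lemma \ref{level} applies to $z=x$, with $\tau=T\wedge T_x$ and any $r$ such that $r\le|x|\le1/r$. There is then a single one-sided interval. So the first equation in \eqref{logZ} holds, and $E$ has finite total variation on $[0,\tau)$. Since $\kappa\le4$,
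\[
\log|X_t|\ge\log|x|+H_t-\int_0^\tau|dE|.
\]
A continuous local martingale almost surely does not tend to $-\infty$, since it is a time-changed Brownian motion. Hence $x$ is almost surely not swallowed. This completes the proof of Theorem \ref{thm2}.\qed

\section{Proof of Corollary \ref{cor}}\label{seccor}

We use the Lyons--Zheng decomposition \cite{LZ} with a fixed starting point; compare \cite{FP}. Let $(\mathcal F_t)$ be the Brownian filtration and let $\mathcal G_t=\sigma(B_s\colon s\ge t)$, both augmented. Put $\hat B_t=B_t-\int_0^ts^{-1}B_s\,ds$. Then $\hat B_T-\hat B_{T-t}$ is a $(\mathcal G_{T-t})$-Brownian motion.

Write $\hat d$ for backward It\^o integration. For smooth $F$, averaging the forward and backward It\^o formulas gives
\[
F(B_t)-F(0)=\frac12\int_0^t\nabla F(B_s)\cdot dB_s+\frac12\int_0^t\nabla F(B_s)\cdot\hat d\hat B_s+\frac12\int_0^t\nabla F(B_s)\cdot\frac{B_s}s\,ds.
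\]
This extends to Lipschitz $F$ by mollification. Indeed, the gradients converge boundedly and almost everywhere, and each $B_s$ has a density.

Call the three terms $M$, $N$ and $A$. The ergodic theorem for the Ornstein--Uhlenbeck process $e^{v/2}B_{e^{-v}}$ gives $\int_s^T|B_t|^2t^{-2}\,dt\sim d\log(1/s)$. So Condition \ref{cond} holds with
\[
\K=\{(k,k)\colon0\le k\le\Lambda^2/4\}.
\]
On this set $\sqrt k+\sqrt{\hat k}\le\Lambda$, and Theorem \ref{thm1} applies.\qed

\section{Applications}\label{apps}

\subsection{Reflected Brownian motion and its powers}

By Theorem \ref{thm2}, the driver $\sqrt\kappa|B_t|$ generates a curve for every $\kappa\ge0$, and the curve is simple for $\kappa\le4$. The case $\kappa=1$ is Sep\'ulveda's question. The same conclusions hold for Brownian motion reflected at both ends of an interval, by taking $F$ piecewise linear and periodic.

Theorem \ref{thm2} also shows that $|B_t|^\alpha$ generates a curve for all time and every $\alpha\ge1$. In \cite[Corollary 1.3]{MSY} this was obtained for $\alpha>3/2$, up to the time at which the diffusivity reaches $8$.

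\subsection{Multidimensional examples}

Let $\kappa<8$. By Corollary \ref{cor}, $\sqrt\kappa$ times any of the following processes generates a H\"older curve, which is simple when $\kappa<4$:
\begin{itemize}
\item a Bessel process of integer dimension;
\item any order statistic of finitely many independent Brownian motions;
\item any eigenvalue of a Brownian motion on symmetric or Hermitian matrices, normalised to be standard for the Hilbert--Schmidt norm.
\end{itemize}
Each of these is a $1$-Lipschitz function of a Euclidean Brownian motion.

\begin{thebibliography}{CJPS80}

\bibitem[AM22]{AM} V.~Ambrosio and J.~Miller. A continuous proof of the existence of the SLE$_8$ curve. arXiv:2203.13805.

\bibitem[CJPS80]{CJPS} E.~\c Cinlar, J.~Jacod, P.~Protter and M.~J.~Sharpe. Semimartingales and Markov processes. \emph{Z. Wahrsch. Verw. Gebiete} 54, 1980.

\bibitem[FP00]{FP} H.~F\"ollmer and P.~Protter. On It\^o's formula for multidimensional Brownian motion. \emph{Probab. Theory Related Fields} 116, 2000.

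\bibitem[FS17]{FS} P.~K.~Friz and A.~Shekhar. On the existence of SLE trace: finite energy drivers and non-constant $\kappa$. \emph{Probab. Theory Related Fields} 169, 2017. arXiv:1511.02670.

\bibitem[JVL11]{JVL} F.~Johansson Viklund and G.~F.~Lawler. Optimal H\"older exponent for the SLE path. \emph{Duke Math. J.} 159, 2011.

\bibitem[KMS21]{KMS} K.~Kavvadias, J.~Miller and L.~Schoug. Regularity of the SLE$_4$ uniformizing map and the SLE$_8$ trace. arXiv:2107.03365.

\bibitem[Law05]{Law} G.~F.~Lawler. \emph{Conformally Invariant Processes in the Plane}. Amer. Math. Soc., 2005.

\bibitem[LSW04]{LSW} G.~F.~Lawler, O.~Schramm and W.~Werner. Conformal invariance of planar loop-erased random walks and uniform spanning trees. \emph{Ann. Probab.} 32, 2004.

\bibitem[LZ88]{LZ} T.~J.~Lyons and W.~Zheng. A crossing estimate for the canonical process on a Dirichlet space and a tightness result. \emph{Ast\'erisque} 157--158, 1988.

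\bibitem[MR05]{MR} D.~E.~Marshall and S.~Rohde. The Loewner differential equation and slit mappings. \emph{J. Amer. Math. Soc.} 18, 2005.

\bibitem[MSY21]{MSY} V.~Margarint, A.~Shekhar and Y.~Yuan. On Loewner chains driven by semimartingales and complex Bessel-type SDEs. arXiv:2106.15429.

\bibitem[PS24]{PS} E.~Peltola and A.~Schreuder. Loewner traces driven by L\'evy processes. arXiv:2407.06144.

\bibitem[RS05]{RS} S.~Rohde and O.~Schramm. Basic properties of SLE. \emph{Ann. of Math.} 161, 2005.

\bibitem[SY78]{SY} C.~Stricker and M.~Yor. Calcul stochastique d\'ependant d'un param\`etre. \emph{Z. Wahrsch. Verw. Gebiete} 45, 1978.

\end{thebibliography}

\end{document}
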